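\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The Kato problem for the $\bar\partial$-Neumann Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

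\begin{abstract}
We answer the Kato square root problem for the $\db$-Neumann Laplacian with bounded accretive coefficients in the negative. On every bounded $C^2$ domain in $\C^n$, $n\ge2$, including the unit ball, and in every form degree $q<n$, there is a scalar coefficient for which the domain of the square root neither contains nor is contained in the form domain. The coefficient is smooth except at one boundary point. The top degree $q=n$ is therefore the only one in which the square root property holds for all coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\C^n$ be open and let $0\le q\le n$. We consider the operators
\begin{equation}\label{op}
L_a:=\db^*a\,\db+\db\,a\,\db^*
\end{equation}
on square integrable $(0,q)$-forms. The coefficient $a:\Omega\to\C$ is measurable and, for some $\kappa\in(0,1]$,
\begin{equation}\label{acc}
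\Re a\ge\kappa,\qquad |a|\le\kappa^{-1}.
\end{equation}
The operator is defined by the closed sectorial form $\langle a\db u,\db v\rangle+\langle a\db^*u,\db^*v\rangle$ on the energy space $V_q(\Omega)$ of all $(0,q)$-forms in $\Dom(\db)\cap\Dom(\db^*)$. Thus $L_1$ is the $\db$-Neumann Laplacian of complex analysis \cite{CS,Ko}. Precise definitions are given in Sections 2 and 3.

The Kato problem for \eqref{op} asks whether
\begin{equation}\label{kato}
\Dom(\sqrt{L_a})=V_q(\Omega).
\end{equation}
This is true for real $a$, since $L_a$ is then self-adjoint. Our main result is that it fails for complex $a$, however regular and convex the boundary may be.

\begin{theorem}\label{main}
Let $n\ge2$ and $0\le q\le n-1$. Let $\Omega\subset\C^n$ be an open set which is of class $C^2$ near some point $p\in\partial\Omega$. There is a function $a\in C^\infty(\C^n\setminus\{p\})$, satisfying \eqref{acc} with an absolute constant $\kappa$, such that $\supp(a-1)\subset\Omega\cup\{p\}$ and
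\[
V_q(\Omega)\not\subset\Dom(\sqrt{L_a}),\qquad \Dom(\sqrt{L_a})\not\subset V_q(\Omega).
\]
\end{theorem}

Near every boundary point other than $p$, this operator is the classical one, with the classical boundary conditions. For $q=0$ it is the scalar strongly elliptic operator $-\sum_k\partial_{z_k}(a\,\partial_{\bar z_k}\,\cdot\,)$. Since the top degree is a Dirichlet problem, we also obtain a complete classification.

\begin{theorem}\label{class}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded $C^2$ domain. Then \eqref{kato} holds for all coefficients satisfying \eqref{acc}, for all $\kappa$, if and only if $q=n$.
\end{theorem}

The square root problem goes back to Kato \cite{Ka}. Its abstract versions were disproved by Lions \cite{Li} and McIntosh \cite{Mc}, while the versions for differential operators led to a long series of positive results. The one-dimensional case is due to Coifman, McIntosh and Meyer \cite{CMM}. Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT} settled all dimensions, and systems of any order were treated in \cite{AHMT}. On domains, Dirichlet and Neumann conditions are covered by \cite{AT}, mixed conditions by \cite{AKM,BEH}, and Robin conditions by \cite{BR}. In all of these boundary value problems the energy controls the full gradient.

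The square root property also survives several kinds of degeneracy and nonlocality. It holds for operators with $A_2$ weights \cite{CR}, for subelliptic operators on Lie groups \cite{BEM}, for kinetic operators \cite{Ny} and for operators built from the fractional gradient \cite{Ha}. The $\db$-Neumann problem is the basic example of a different degeneracy: the equation is elliptic, but the boundary condition is not coercive. On the ball it is subelliptic for $1\le q\le n-1$, so one might expect \eqref{kato} to hold there. We are not aware of any earlier treatment of this question for rough coefficients.

The closest negative results concern coefficients with values in the operators on an infinite-dimensional Hilbert space. The Carleson embedding theorem fails in that setting \cite{NPTV}, and so does the square root property for systems on the line, see \cite[Appendix C.2]{X}. Those examples are free to use arbitrary matrices. We have only a scalar function at our disposal, and the infinite-dimensional space has to come from the boundary condition.

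Here is how it arises. Near $p$ the domain looks like $\C^{n-1}\times\C_+$, where $\C_+$ is the upper half-plane. A tangential form can depend holomorphically on the last variable $w$ at no cost in energy. On such forms $L_a$ behaves like a system with values in the Bergman space $A^2$ of $\C_+$, and its coefficient is a Toeplitz operator or the inverse of one. If $a$ oscillates in $\Re z_1$ at widely separated scales, then \eqref{kato} forces a bound for
\begin{equation}\label{sq}
\sum_j\E\,\big\|(B_j-B_{j-1})B_{j-1}^{-1}g\big\|^2,\qquad g\in A^2,\quad\|g\|=1,
\end{equation}
where $(B_j)$ is a martingale of operators on $A^2$. The hyperbolic plane contains a regular tree, and Toeplitz operators can imitate nearest-neighbour matrices on it. We construct a martingale which opens the paths from the root to the leaves one after another. Each path transmits an exponentially small part of $g$, but the number of paths grows faster, and \eqref{sq} is unbounded.

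Several ingredients are borrowed. Inverses of averages of an accretive function, as in \eqref{sq}, are the basis of the martingale proof of the Cauchy integral theorem by Coifman, Jones and Semmes \cite{CJS}. Lemma \ref{rankone} is a local form of the known fact that Toeplitz operators approximate compact operators, see \cite{En}. Algebras of matrices with exponential decay are used as in \cite{Ja}, and our test functions are correctors in the sense of reiterated homogenization \cite{BLP}.

The constant $\kappa$ that we obtain is very small. We do not decide whether \eqref{kato} holds on the ball when $\|a-1\|_\infty$ or $\|\arg a\|_\infty$ is small.

Section 2 fixes the notation. In Section 3 we reduce both theorems to a statement on the half-space, Proposition \ref{central}. Its proof has three parts: the Toeplitz operators in Section 4, the martingale in Section 5, and the test functions in Section 6. The quoted results are collected in Section 7.

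\section{Preliminaries}

\sub{2.1. Notation.} We write $z=(z',w)\in\C^{n-1}\times\C$ and $x=\Re z_1$, and we put $\HH:=\C^{n-1}\times\C_+$. Unmarked norms are Hilbert space norms or operator norms. Let $\Lambda$ be the exterior algebra generated by $d\bar z_1,\dots,d\bar z_n=d\bar w$, with the orthonormal basis $d\bar z^I$. The projection onto degree $q$ is $\pi_q$, and $\iota_k$ is the adjoint of $d\bar z_k\wedge$. We set
\[
\db=\sum_k d\bar z_k\wedge\partial_{\bar z_k},\qquad \vartheta=-\sum_k\iota_k\,\partial_{z_k}.
\]
The \emph{normal part} of a form is the sum of its terms containing $d\bar w$. A form is \emph{tangential} if its normal part vanishes.

\sub{2.2. The Bergman space.} Let $A^2$ be the space of holomorphic functions in $L^2(\C_+)$, and let $P$ be the orthogonal projection onto it. By Weyl's lemma,
\begin{equation}\label{weyl}
(A^2)^\perp=\overline{\{\partial_w\phi:\phi\in C_c^\infty(\C_+)\}}.
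\end{equation}
For $\beta\in L^\infty(\C_+)$, the Toeplitz operator $T_\beta$ on $A^2$ is given by $T_\beta f=P(\beta f)$. The normalized reproducing kernel $k_w$ is the unit vector with $\langle f,k_w\rangle=2\sqrt\pi\,(\Im w)f(w)$ for $f\in A^2$. It satisfies
\begin{equation}\label{kernel}
|\langle k_w,k_{w'}\rangle|=\frac{4\Im w\,\Im w'}{|w-\overline{w'}|^2}=\cosh^{-2}\big(\tfrac12 d_{\rm hyp}(w,w')\big),
\end{equation}
where $d_{\rm hyp}$ is the hyperbolic distance. We write $k\otimes k'$ for the operator $f\mapsto\langle f,k'\rangle k$.

\sub{2.3. Energy spaces.} For an open set $U\subset\C^n$, we give $\db$ its maximal domain in $L^2(U;\Lambda)$ and denote its Hilbert space adjoint by $\db^*$. The operator
\[
D:=\db+\db^*,\qquad \Dom(D):=\Dom(\db)\cap\Dom(\db^*),
\]
is closed and symmetric. The space $V_q(U)$ consists of the elements of $\Dom(D)$ of degree $q$, with the graph norm.

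Let $\CC$ be the set of forms in $C_c^\infty(\C^n;\Lambda)$ whose normal part is supported in $\HH$. By Lemma \ref{bc}, their restrictions to $\HH$ lie in $\Dom(D)$. We denote the closure of these restrictions in the graph norm by $\overline\CC$.

\begin{lemma}\label{product}
Let $\chi$ be a compactly supported Lipschitz function on $\C^{n-1}$, let $f\in A^2$, and let $e\in\Lambda$ be tangential. Then $\chi(z')f(w)e\in\overline\CC$ and
\[
D(\chi fe)=f\sum_{k<n}\big(\partial_{\bar z_k}\chi\;d\bar z_k\wedge e-\partial_{z_k}\chi\;\iota_ke\big).
\]
\end{lemma}

\begin{proof}
Since $\iota_ne=0$, the only derivative in $w$ which occurs in $(\db+\vartheta)(\chi fe)$ is $\partial_{\bar w}f$. Mollify $\chi$, and replace $f$ by $f_\eta(w)=f(w+i\eta)\xi(\eta w)$, where $\xi\in C_c^\infty(\C)$ equals $1$ near $0$. On $\C_+$ the function $f_\eta$ agrees with an element of $C_c^\infty(\C)$. As $\eta\downarrow0$, we have $f_\eta\to f$ and $\partial_{\bar w}f_\eta\to0$ in $L^2(\C_+)$.
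\end{proof}

\section{The operator $L_a$ and the central estimate against \eqref{kato}}

\sub{3.1. Maximal accretivity.} Let $a$ satisfy \eqref{acc} on $U$. The form $\langle aDu,Dv\rangle$ on $V_q(U)$ is the form described in the introduction, since $\db u$ and $\db^*v$ have different degrees. It is densely defined, closed and sectorial. The associated operator $L_a$ is therefore maximal accretive, and $L_a^*=L_{\bar a}$.

We shall bound $\|\sqrt{L_a}\,u\|$ from below by checking finitely many strict inequalities, none of which requires solving an equation. Put $\delta:=\kappa/2500$.

\begin{definition}\label{family}
A \emph{test family} for $(U,a)$ consists of a form $u\in V_q(U)$ with $\|u\|+\|Du\|<3$ and of finitely many quintuples $(t_j,\rho_j,v_j,F_j,\Phi_j)$. Here the $t_j$ are distinct integer powers of $2$, $\rho_j>0$, $v_j\in V_q(U)$, $F_j,\Phi_j\in\Dom(D)$, and
\begin{align}
\|v_j-u\|&<2t_j\rho_j,\label{Ta}\\
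\|aDv_j-F_j\|+t_j\|\pi_qDF_j\|&<\delta\rho_j,\label{Tb}\\
\|\Phi_j\|+t_j\|D\Phi_j\|&<5\rho_j,\label{Tc}\\
|\langle D(v_j-u),\Phi_j\rangle|&>\tfrac12\rho_j^2.\label{Td}
\end{align}
\end{definition}

\begin{lemma}\label{lower}
If the form $u$ of a test family lies in $\Dom(\sqrt{L_a})$, then
\[
\delta^2\sum_j\rho_j^2\le16\,\|\sqrt{L_a}\,u\|^2.
\]
\end{lemma}

\begin{proof}
Fix $j$, drop it from the notation, and put $y=(1+t^2L_a)^{-1}u$. We claim that
\begin{equation}\label{onescale}
\|u-y\|>\delta t\rho.
\end{equation}
Suppose not. Then $\|L_ay\|=t^{-2}\|u-y\|\le\delta\rho/t$, and $f:=y-v$ satisfies $\|f\|\le3t\rho$ by \eqref{Ta}. We have
\[
\langle aDf,Df\rangle=\langle L_ay,f\rangle-\langle aDv-F,Df\rangle-\langle\pi_qDF,f\rangle.
\]
Hence \eqref{acc} and \eqref{Tb} give $\kappa\|Df\|^2\le6\delta\rho^2+\delta\rho\|Df\|$. If $\|Df\|\ge\rho/20$, this yields $\kappa\le2420\,\delta$, which is false. So $\|Df\|<\rho/20$, and \eqref{Tc} implies
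\[
|\langle D(v-u),\Phi\rangle|\le\|Df\|\,\|\Phi\|+\|y-u\|\,\|D\Phi\|\le\frac{\rho}{20}\big(\|\Phi\|+t\|D\Phi\|\big)<\frac{\rho^2}4.
\]
This contradicts \eqref{Td} and proves \eqref{onescale}.

Now let $f_j(\lambda)=t_j\lambda^{1/2}(1+t_j^2\lambda)^{-1}$. Then \eqref{onescale} says that $\|f_j(L_a)\sqrt{L_a}\,u\|>\delta\rho_j$. For $\Re\lambda>0$,
\[
\sum_j|f_j(\lambda)|\le\sum_j\min\big\{t_j|\lambda|^{1/2},\,(t_j|\lambda|^{1/2})^{-1}\big\}\le4.
\]
By Lemma \ref{vN}, $\|\sum_j\pm f_j(L_a)\|\le4$ for every choice of signs. Apply this operator to $\sqrt{L_a}\,u$, square the norm and average over the signs.
\end{proof}

\sub{3.2. Reducing the theorems to the half-space.} From now on $n\ge2$ and $0\le q\le n-1$, unless stated otherwise. For a real function $b$ we put
\begin{equation}\label{ab}
\mathsf a(b):=\begin{cases}1+ib&\text{if }q=0,\\(1+ib)^{-1}&\text{if }q\ge1.\end{cases}
\end{equation}
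Then $\overline{\mathsf a(b)}=\mathsf a(-b)$. If $|b|\le M_0$, then $\mathsf a(b)$ satisfies \eqref{acc} with $\kappa=(1+M_0^2)^{-1}$.

\begin{proposition}\label{central}
There is an absolute constant $M_0$ with the following property, where $\kappa=(1+M_0^2)^{-1}$. For every $N\ge1$ there are a real $b_N\in C_c^\infty(\HH)$ with $|b_N|\le M_0$ and a test family for $(\HH,\mathsf a(b_N))$, made of forms in $\CC$, such that
\begin{equation}\label{growth}
\sum_j\rho_j^2\ge10^{-3}(9/8)^N.
\end{equation}
\end{proposition}

We assume this for the moment.

\begin{proof}[Proof of Theorem \ref{main}]
After a translation and a unitary change of variables, $p=0$ and $\Omega$ is given near $0$ by $\mathsf r<0$, where $\mathsf r$ is of class $C^2$ and $\mathsf r(z)=-\Im w+O(|z|^2)$. Put $\Omega_r=r^{-1}\Omega$ for $0<r\le1$.

\sub{Step 1: Moving a test family to $\Omega_r$.} As $r\to0$, the defining functions $\mathsf r_r(z)=r^{-1}\mathsf r(rz)$ converge to $-\Im w$ in $C^2$ on bounded sets. In particular $1_{\Omega_r}\to1_\HH$ almost everywhere, and every compact subset of $\HH$ lies in $\Omega_r$ for small $r$. Let $\nu_r=\db\mathsf r_r/|\db\mathsf r_r|$, and let $\nu_r\lrcorner$ be the adjoint of $\nu_r\wedge$. For $\phi\in\CC$, with tangential part $\phi'$ and normal part $\phi''$, define
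\[
\phi^r:=\nu_r\lrcorner(\nu_r\wedge\phi')+\phi''.
\]
This operation preserves degrees and does not enlarge supports. For small $r$ we have $\nu_r\lrcorner\,\phi^r=0$ on $\partial\Omega_r$, so $\phi^r\in\Dom(D)$ on $\Omega_r$ by Lemma \ref{bc}. Moreover $\phi^r\to\phi$ in $C^1$, because $\nu_r$ converges locally in $C^1$ to a constant unimodular multiple of $d\bar w$.

Apply this operation to all forms of the $N$th family of Proposition \ref{central}. Every quantity in Definition \ref{family} converges to its value on $\HH$. For small $r$ we thus obtain a test family for $(\Omega_r,\mathsf a(b_N))$ with the same $t_j$ and $\rho_j$.

\sub{Step 2: The coefficient.} Put $R_0=1$. Given $R_{N-1}$, choose $r_N$ so small that Step 1 applies, that $\supp b_N\subset\Omega_{r_N}$, and that $b_N$ and all forms of the family are supported in $\{|z|<R_{N-1}/r_N\}$. Then choose $0<R_N<R_{N-1}/2$ so small that the ball $\{|z|\le R_N/r_N\}$ misses $\supp b_N$, and that \eqref{Tb} survives every change of the coefficient on this ball within the bounds \eqref{acc}. This is possible because \eqref{Tb} is strict. Set
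\[
b(z):=\sum_{N\ge1}(-1)^Nb_N(z/r_N),\qquad a:=\mathsf a(b).
\]
The $N$th term is compactly supported in $\Omega\cap\{R_N<|z|<R_{N-1}\}$. So $|b|\le M_0$, and $a$ has the stated smoothness and support. By construction, the $N$th family is a test family for $(\Omega_{r_N},a(r_N\cdot))$ if $N$ is even, and for $(\Omega_{r_N},\bar a(r_N\cdot))$ if $N$ is odd.

\sub{Step 3: Failure of both inclusions.} Suppose that $V_q(\Omega)\subset\Dom(\sqrt{L_a})$. The closed graph theorem gives
\[
\|\sqrt{L_a}\,u\|\le C_0(\|Du\|+\|u\|),\qquad u\in V_q(\Omega).
\]
Rescaling to $\Omega_r$ turns $L_a$ into $r^2L_a$ and $D$ into $rD$. Since $r\le1$, the same inequality holds for $(\Omega_r,a(r\cdot))$. Lemma \ref{lower} and \eqref{growth} give $10^{-3}\delta^2(9/8)^N\le144\,C_0^2$ for all even $N$, which is absurd. In the same way, the odd $N$ show that $V_q(\Omega)\not\subset\Dom(\sqrt{L_{\bar a}})$.

The other inclusion is excluded by the duality argument of \cite{Li}. Suppose that $\Dom(\sqrt{L_a})\subset V_q(\Omega)$. Then $(1+L_a)^{-1/2}$ is bounded from $L^2$ into $V_q(\Omega)$. For $v\in V_q(\Omega)$, $f\in\Dom(\sqrt{L_a})$ and $y=(1+L_a)^{-1/2}f$, we get
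\[
|\langle(1+L_a)^{1/2}f,v\rangle|=|\langle y,v\rangle+\langle aDy,Dv\rangle|\le C\|f\|\,\|v\|_{V_q}.
\]
Hence $v$ lies in the domain of the adjoint $(1+L_{\bar a})^{1/2}$. Thus $V_q(\Omega)\subset\Dom(\sqrt{L_{\bar a}})$, which we have just ruled out.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Only the case $q=n$ remains. We identify $(0,n)$-forms with functions. For $f,g\in C_c^\infty(\Omega)$, integration by parts gives
\[
\sum_k\langle\partial_{z_k}f,\partial_{z_k}g\rangle=\sum_k\langle\partial_{\bar z_k}f,\partial_{\bar z_k}g\rangle=\tfrac14\langle\nabla f,\nabla g\rangle.
\]
As $\db^*$ is the closure of $\vartheta$ on $C_c^\infty(\Omega;\Lambda)$, it follows that $V_n(\Omega)=H_0^1(\Omega)$ and that the form of $L_a$ equals
\[
\sum_k\big\langle(a-\tfrac\kappa2)\partial_{z_k}f,\partial_{z_k}g\big\rangle+\tfrac\kappa2\sum_k\langle\partial_{\bar z_k}f,\partial_{\bar z_k}g\rangle.
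\]
The coefficient matrix of this form is bounded and pointwise uniformly elliptic, so Lemma \ref{dirichlet} applies.
\end{proof}

\section{Proof of Proposition \ref{central}: Part I}

In this section we realize matrices on a tree, up to small errors, by Toeplitz operators. The bound for the symbols will not depend on the height of the tree.

\sub{4.1. Matrices on a tree.} Let $\T$ be the set of words of length at most $N$ in the letters $1,\dots,9$. It is a tree whose root $o$ is the empty word, and the children of $\alpha$ are the words $\alpha l$. We write $|\alpha|$ for the length of a word and $d$ for the graph distance. At most $10^k$ vertices lie at distance $k$ from a given one. For a matrix $X=(X_{\alpha\alpha'})_{\alpha,\alpha'\in\T}$, whose entries are scalars or bounded operators on a Hilbert space, put
\[
\|X\|_*:=\max_\alpha\sum_{\alpha'}2^{d(\alpha,\alpha')}\|X_{\alpha\alpha'}\|.
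\]
This norm is submultiplicative. The adjacency matrix $\Gamma$ of $\T$ satisfies $\|\Gamma\|_*\le20$. A \emph{Jacobi matrix} is a real symmetric scalar matrix with $X_{\alpha\alpha'}=0$ whenever $d(\alpha,\alpha')>1$.

We shall work on a space $\ell^2(\T;\C\oplus\mathcal H)=\ell^2(\T)\oplus\ell^2(\T;\mathcal H)$, where the Hilbert space $\mathcal H$ carries the errors. The notation $X\oplus X'$ refers to this splitting, and $\mathbf e_\alpha$ is the standard basis of the first summand.

\sub{4.2. Realization by Toeplitz operators.} For a closed disc $Q\subset\C_+$, let $J:A^2\to L^2(Q)$ be the restriction map.

\begin{lemma}\label{rankone}
Let $w,w'$ be interior points of $Q$, and let $\eta>0$. There are a real smooth function $\beta$ supported in $Q$ and an operator $E$ on $L^2(Q)$ with $\|E\|\le\eta$, such that
\[
T_\beta=\tfrac12(k_w\otimes k_{w'}+k_{w'}\otimes k_w)+J^*EJ.
\]
\end{lemma}

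\begin{proof}
Let $w_0$ be the centre of $Q$. By Cauchy's estimates, the two approximations below are uniform over holomorphic $f,g$ of norm at most $1$ in $L^2(Q)$. First, Taylor expansion approximates $f(w)\overline{g(w')}$ by a fixed finite linear combination of the numbers
\[
f^{(k)}(w_0)\overline{g^{(l)}(w_0)}=\partial_w^k\partial_{\bar w}^l(f\bar g)(w_0).
\]
Second, each of these is approximated by the integral of $f\bar g$ against a derivative of a mollifier centred at $w_0$. So there is a smooth $\beta'$, supported in $Q$, with
\[
|\langle(T_{\beta'}-k_{w'}\otimes k_w)f,g\rangle|\le\eta\|Jf\|\,\|Jg\|,\qquad f,g\in A^2.
\]
Hence $T_{\beta'}=k_{w'}\otimes k_w+J^*E'J$ with $\|E'\|\le\eta$. Take self-adjoint parts.
\end{proof}

\begin{lemma}\label{realize}
Given $R,\theta>0$, there is $M_0=M_0(R,\theta)$ with the following property. For every $N$ there are a Hilbert space $\mathcal H$ and a bounded operator $K:\ell^2(\T;\C\oplus\mathcal H)\to A^2$ such that:

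(i) the vectors $K\mathbf e_\alpha$ have norm $1$, and $G:=K^*K$ satisfies $\|G-I\oplus0\|_*\le\theta$;

(ii) for every Jacobi matrix $X$ with entries bounded by $R$, there are a real $b\in L^\infty(\C_+)$ and a matrix $\mathbf X$ with
\[
|b|\le M_0,\qquad T_b=K\mathbf XK^*,\qquad\|\mathbf X-X\oplus0\|_*\le\theta.
\]
\end{lemma}

\begin{proof}
Fix $0<\lambda\le1/40$ with $640\lambda\le\theta/2$. Put $\gamma_l(w)=l+\lambda w$, and $\gamma_\alpha=\gamma_{l_1}\circ\dots\circ\gamma_{l_k}$ for $\alpha=l_1\dots l_k$. These maps are hyperbolic isometries of $\C_+$. The operators $U_\alpha f=\lambda^{-|\alpha|}f\circ\gamma_\alpha^{-1}$ are unitary on $A^2$, and
\[
U_\alpha k_w=k_{\gamma_\alpha(w)},\qquad U_\alpha T_\beta U_\alpha^*=T_{\beta\circ\gamma_\alpha^{-1}}.
\]
Set $\mathbf k_\alpha:=k_{\gamma_\alpha(i)}$. We claim that
\begin{equation}\label{gram}
|\langle\mathbf k_\alpha,\mathbf k_{\alpha'}\rangle|\le16\,\lambda^{d(\alpha,\alpha')}.
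\end{equation}
By unitarity we may delete the common prefix of the two words, so that $d(\alpha,\alpha')=|\alpha|+|\alpha'|$. The points $\gamma_\alpha(i)$ and $\gamma_{\alpha'}(i)$ have imaginary parts $\lambda^{|\alpha|}$ and $\lambda^{|\alpha'|}$. If one word is empty, the denominator in \eqref{kernel} is at least $1$. Otherwise the first letters differ, and the real parts differ by at least $1-9\lambda/(1-\lambda)\ge1/2$. This proves \eqref{gram}.

Fix a closed disc $Q\subset\C_+$ whose interior contains $i$ and $\gamma_1(i),\dots,\gamma_9(i)$. Below, $C_Q$ denotes constants depending only on $Q$. By \eqref{gram}, the second formula in \eqref{kernel} and the triangle inequality for $d_{\rm hyp}$,
\begin{equation}\label{gramQ}
|\langle U_\alpha k_w,U_{\alpha'}k_{w'}\rangle|\le C_Q\lambda^{d(\alpha,\alpha')},\qquad w,w'\in Q.
\end{equation}
In particular, $\gamma_\alpha(Q)$ and $\gamma_{\alpha'}(Q)$ can meet only if $C_Q\lambda^{d(\alpha,\alpha')}\ge1$. So the overlap of these discs is bounded independently of $N$.

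Let $\mathcal H=L^2(Q)$. For $0<\eta\le1$ to be chosen, define
\[
K\big((c_\alpha,\phi_\alpha)_{\alpha\in\T}\big):=\sum_\alpha\big(c_\alpha\mathbf k_\alpha+\eta\,U_\alpha J^*\phi_\alpha\big).
\]
The function $J^*\phi=P(1_Q\phi)$ is an integral of the kernels $k_w$, $w\in Q$, against a measure of total variation at most $C_Q\|\phi\|$. Therefore \eqref{gram} and \eqref{gramQ} give
\[
\|G-I\oplus0\|_*\le16\sum_{k\ge1}(20\lambda)^k+C_Q\eta\sum_{k\ge0}(20\lambda)^k\le640\lambda+2C_Q\eta.
\]
We choose $\eta$ so that $2C_Q\eta\le\theta/2$ and $19R\eta\le\theta$. Then (i) holds.

Apply Lemma \ref{rankone} with accuracy $\eta^3$. The pair $(i,i)$ gives $\beta_0,E_0$, and the pair $(i,\gamma_l(i))$ gives $\beta_l,E_l$. With the convention that $X_{\alpha,\alpha l}=0$ when $|\alpha|=N$, put
\[
b:=\sum_\alpha\Big(X_{\alpha\alpha}\beta_0+2\sum_{l=1}^9X_{\alpha,\alpha l}\beta_l\Big)\circ\gamma_\alpha^{-1},\qquad
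E^\alpha:=X_{\alpha\alpha}E_0+2\sum_{l=1}^9X_{\alpha,\alpha l}E_l.
\]
The bounded overlap gives $|b|\le M_0(R,\theta)$. Moreover
\[
T_b=\sum_{\alpha,\alpha'}X_{\alpha\alpha'}\,\mathbf k_\alpha\otimes\mathbf k_{\alpha'}+\sum_\alpha U_\alpha J^*E^\alpha JU_\alpha^*=K\mathbf XK^*,
\]
where $\mathbf X=X\oplus\operatorname{diag}(\eta^{-2}E^\alpha)$. Since $\|\eta^{-2}E^\alpha\|\le19R\eta\le\theta$, this proves (ii).
\end{proof}

\section{Proof of Proposition \ref{central}: Part II}

We now construct the martingale for which \eqref{sq} is large.

\sub{5.1. The martingale.} Traverse $\T$ depth first: enter a vertex, traverse the subtrees of its children one after another, and then leave it. Number the $m=2|\T|$ entries and exits in the order in which they occur, and call the two numbers of a vertex $\mathrm{in}(\alpha)<\mathrm{out}(\alpha)$.

Let $\ve=(\ve_1,\dots,\ve_m)$ be uniformly distributed in $\{-1,1\}^m$, and let $\E_j$ be the conditional expectation given $\ve_1,\dots,\ve_j$. With $\mu:=10^5$, define the random Jacobi matrix
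\[
H:=Z+\Gamma,\qquad Z:=\operatorname{diag}(Z_\alpha),\qquad Z_\alpha:=\mu\big(1-\ve_{\mathrm{in}(\alpha)}+\ve_{\mathrm{out}(\alpha)}\big).
\]
Note that $\mu\le|Z_\alpha|\le3\mu$. To a family of real bounded functions $b_\ve$ on $\C_+$ we attach the operators
\begin{equation}\label{defB}
B=B(\ve):=\begin{cases}T_{1+ib_\ve}^{-1}&\text{if }q=0,\\ T_{1+ib_\ve}&\text{if }q\ge1,\end{cases}\qquad B_j:=\E_jB.
\end{equation}
The operator $T_{1+ib_\ve}$ has real part $I$. Hence $B$ and all $B_j$ are strictly accretive, and so invertible.

\begin{lemma}\label{model}
There are absolute constants $M_0$ and $M$ with the following property. Put $\zeta=(iM)^{-1}$ if $q=0$, and $\zeta=iM$ if $q\ge1$. For every $N$ there is an operator $K$ as in Lemma \ref{realize}, and for every $\ve$ there are a real $b_\ve$ with $|b_\ve|\le M_0$ and a matrix $\mathbf Y$, such that $B=I+K\mathbf YK^*$ and the matrix $\mathbf B:=I+\mathbf YG$ satisfies
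\begin{equation}\label{close}
\|(\zeta^{-1}I\oplus I)\mathbf B-H\oplus I\|_*\le\tfrac1{100},\qquad
\|\zeta^{-1}G\mathbf B-H\oplus0\|_*\le\tfrac1{100}.
\end{equation}
\end{lemma}

\begin{proof}
All estimates in this proof are in the norm $\|\cdot\|_*$ and are uniform in $N$ and $\ve$.

If $q\ge1$, put $X=MH$ and $B^0=I+iX$. Then $\zeta^{-1}B^0=H+(iM)^{-1}I$.

If $q=0$, consider the Jacobi matrix $H^\sharp=Z^{-1}-Z^{-1}\Gamma Z^{-1}$. By a Neumann series,
\[
(H^\sharp)^{-1}=H+\sum_{k\ge1}(\Gamma Z^{-1})^k\Gamma,\qquad\|(H^\sharp)^{-1}-H\|_*\le\frac{400}{\mu-20}<\frac1{200}.
\]
Put $X=MH^\sharp$ and $B^0=(I+iX)^{-1}$. Then $\zeta^{-1}B^0=(H^\sharp+(iM)^{-1}I)^{-1}$, which tends to $(H^\sharp)^{-1}$ as $M\to\infty$.

In both cases we can fix an absolute $M$ such that $\|\zeta^{-1}B^0-H\|_*\le1/200$. Apply Lemma \ref{realize} to $X$, with $R=3\mu M$ and a small $\theta$. We obtain $T_{1+ib_\ve}=I+iK\mathbf XK^*$, and
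\[
\mathbf T:=I+i\mathbf XG=(I+iX)\oplus I+O(\theta).
\]
If $q\ge1$, take $\mathbf Y=i\mathbf X$, so that $\mathbf B=\mathbf T$. If $q=0$, then $\mathbf T$ is invertible for small $\theta$, and multiplying out shows that $T_{1+ib_\ve}^{-1}=I-iK\mathbf T^{-1}\mathbf XK^*$. We take $\mathbf Y=-i\mathbf T^{-1}\mathbf X$, so that $\mathbf B=\mathbf T^{-1}$. In either case
\[
\mathbf B=B^0\oplus I+O(\theta),\qquad G\mathbf B=B^0\oplus0+O(\theta).
\]
A sufficiently small absolute $\theta$ gives \eqref{close}.
\end{proof}

\sub{5.2. Transmission along a path.} We keep the objects of Lemma \ref{model}, and define
\begin{equation}\label{rho}
g:=K\mathbf e_o,\qquad\rho_j^2:=\E\,\big\|(B_j-B_{j-1})B_{j-1}^{-1}g\big\|^2\quad(1\le j\le m).
\end{equation}

\begin{lemma}\label{blowup}
The numbers \eqref{rho} satisfy \eqref{growth}.
\end{lemma}

\begin{proof}
Write $\mathbf Y_j,\mathbf B_j,H_j$ for the conditional expectations of $\mathbf Y,\mathbf B,H$. Since $K$ does not depend on $\ve$, we have $B_j=I+K\mathbf Y_jK^*$ and $\mathbf B_j=I+\mathbf Y_jK^*K$. An operator $I+ST$ is invertible exactly when $I+TS$ is. So $\mathbf B_j$ is invertible, and
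\begin{equation}\label{inter}
B_jK=K\mathbf B_j,\qquad B_j^{-1}K=K\mathbf B_j^{-1}.
\end{equation}

Fix a leaf $\omega$, let $o=\omega_0,\omega_1,\dots,\omega_N=\omega$ be the path leading to it, and put $j=\mathrm{out}(\omega)$. After step $j-1$, the vertices which have been entered but not left are exactly those of this path. We work on the event
\begin{equation}\label{event}
\ve_{\mathrm{in}(\omega_k)}=1\quad\text{for }0\le k\le N,
\end{equation}
which has probability $2^{-N-1}$. On this event the diagonal of $H_{j-1}$ vanishes along the path and has modulus at least $\mu$ at all other vertices.

Let $c:=\zeta\mathbf B_{j-1}^{-1}\mathbf e_o$, and write $c(\alpha)=(c'(\alpha),c''(\alpha))\in\C\oplus\mathcal H$. By \eqref{close},
\begin{equation}\label{eqc}
(H_{j-1}\oplus I+\mathcal E)c=\mathbf e_o,\qquad\|\mathcal E\|_*\le\tfrac1{100}.
\end{equation}
Set
\[
S:=\max_\alpha2^{-d(\alpha,\omega)}\|c(\alpha)\|>0,\qquad S_\alpha:=2^{d(\alpha,\omega)}S.
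\]
For every matrix $X$ we then have
\begin{equation}\label{row}
\|(Xc)(\alpha)\|\le\|X\|_*S_\alpha.
\end{equation}
We show that the maximum defining $S$ is attained at $\omega$.

The second components of \eqref{eqc} give $\|c''(\alpha)\|\le S_\alpha/100$ for all $\alpha$. If $\alpha$ is off the path, the first component at $\alpha$ gives $\mu|c'(\alpha)|\le21S_\alpha$, and so $|c'(\alpha)|\le S_\alpha/1000$.

For $0\le k<N$ we use the first component of \eqref{eqc} at $\omega_{k+1}$, where both the diagonal entry and the right-hand side vanish. The neighbours of $\omega_{k+1}$ are its parent $\omega_k$, at most one child on the path, and at most eight children off the path. We have $S_\alpha=S_{\omega_k}/4$ for the child on the path and $S_\alpha=S_{\omega_k}$ for the others. Therefore
\[
|c'(\omega_k)|\le\Big(\frac14+\frac8{1000}+\frac1{200}\Big)S_{\omega_k}<\frac12S_{\omega_k}.
\]

Thus $\|c(\alpha)\|<S_\alpha$ for every $\alpha\ne\omega$. It follows that $\|c(\omega)\|=S$ and $|c'(\omega)|\ge0.99\,S$. Finally, the first component of \eqref{eqc} at the root gives $1\le21S_o$, that is, $S\ge2^{-N}/21$.

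The only nonzero entry of $H_j-H_{j-1}$ is $\mu\ve_j$, in position $(\omega,\omega)$. By \eqref{inter}, the second bound in \eqref{close}, and \eqref{row},
\[
\big|\langle(B_j-B_{j-1})B_{j-1}^{-1}g,K\mathbf e_\omega\rangle\big|
=\big|\langle\zeta^{-1}G(\mathbf B_j-\mathbf B_{j-1})c,\mathbf e_\omega\rangle\big|
\ge\mu|c'(\omega)|-\frac{S}{50}\ge S.
\]
This holds on the event \eqref{event}, and $\|K\mathbf e_\omega\|=1$. Hence $\rho_{\mathrm{out}(\omega)}^2\ge2^{-N-1}4^{-N}/441$. Summing over the $9^N$ leaves gives $\sum_j\rho_j^2\ge(9/8)^N/882$.
\end{proof}

\section{Proof of Proposition \ref{central}: Part III}

It remains to build a test family on $\HH$ whose numbers $\rho_j$ are the nonzero ones in \eqref{rho}. Throughout this section $N$ is fixed, and $\kappa=(1+M_0^2)^{-1}$ with $M_0$ from Lemma \ref{model}. We fix $0<\eta<1$ such that
\begin{equation}\label{eta}
2\eta/\kappa<\delta\rho_j\quad\text{whenever }\rho_j>0.
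\end{equation}

\sub{6.1. The coefficient and the form $u$.} Let $e=d\bar z_1\wedge\dots\wedge d\bar z_q$, with $e=1$ if $q=0$, and let $e'=d\bar z_1\wedge e-\iota_1e$. Both are tangential unit vectors, because $n\ge2$ and $q\le n-1$. The degree of $e'$ is $1$ if $q=0$, and $q-1$ otherwise.

Take $\chi=\chi_0\chi_1\in C_c^\infty(\C^{n-1})$, where $\chi_0$ depends on $x$ and $\chi_1$ depends on the other $2n-3$ real variables. We require $\|\chi_0\|\le1$, $\|\chi_0'\|=2$ and $\|\chi_1\|=1$, and we put $\psi:=\frac12\partial_x\chi$, so that $\|\psi\|=1$. For $s>0$ and $f\in L^2(\C_+)$ write $f_s(w)=s^{-1}f(w/s)$. This dilation is unitary and preserves $A^2$. Define
\[
u:=\chi\,g_s\,e.
\]
By Lemma \ref{product}, if $\chi_1$ is so spread out that $\|\nabla\chi_1\|$ is small, then for all $s$
\begin{equation}\label{Du}
\|Du-\psi g_se'\|\le\eta,\qquad\text{and hence}\quad\|u\|+\|Du\|<3.
\end{equation}

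We now fix $\chi$ and let $\tau\to0$ through negative powers of $2$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this limit, and for forms they are meant in $L^2(\HH;\Lambda)$. Put
\[
\ve_k(x):=\operatorname{sgn}\sin(2\pi x/\tau^k)\quad(1\le k\le m),\qquad s:=\tau^{m+1},
\]
and define on $\HH$
\begin{equation}\label{coef}
b(z):=b_{\ve(x)}(w/s),\qquad a:=\mathsf a(b).
\end{equation}

Functions of $\ve$ will be regarded as functions of $x$. The vector $\ve(x)$ is $\tau$-periodic and uniformly distributed over a period. The signs $\ve_1,\dots,\ve_{k-1}$ are constant on each period interval $(l\tau^k,(l+1)\tau^k)$ of $\ve_k$. For uniformly bounded $\tau$-periodic functions $\Theta$,
\begin{equation}\label{mean}
\int_{\C^{n-1}}|\psi|^2\,\Theta(x)=\frac1\tau\int_0^\tau\Theta\,dx+O(\tau).
\end{equation}

If a vector-valued function $f$ depends only on $\ve_1,\dots,\ve_k$, we let $\tilde f$ be its mollification in $x$ at scale $\tau^{k+1/2}$. It is bounded uniformly in $\tau$, and it differs from $f$ only on a periodic set of density $O(\tau^{1/2})$. Thus
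\begin{equation}\label{moll}
\|\psi(\tilde f-f)\|=o(1),\qquad\sup_x\|\partial_x\tilde f\|=O(\tau^{-k-1/2}).
\end{equation}

\sub{6.2. The correctors.} Fix $j$ with $\rho_j>0$, and put $t=t_j:=\tau^j$ and $\rho=\rho_j$. Let
\[
\sigma:=B_{j-1}^{-1}g,\qquad h:=B\sigma.
\]
Then $\sigma$ depends only on $\ve_1,\dots,\ve_{j-1}$, and $\E_{j-1}h=g$. We can therefore write
\begin{equation}\label{mart}
h-g=\sum_{k=j}^m\ve_kh^k,
\end{equation}
where $h^k\in A^2$ depends only on $\ve_1,\dots,\ve_{k-1}$. Here $\ve_jh^j=(B_j-B_{j-1})\sigma$, so $\E\|h^j\|^2=\rho^2$. Define
\[
W(x):=2\int_0^x(h-g)\,dx'=2\sum_{k=j}^mh^k\int_0^x\ve_k\,dx'.
\]
The second equality holds because $h^k$ is constant on the period intervals of $\ve_k$. The function $W$ is Lipschitz, takes values in a finite-dimensional subspace of $A^2$, and satisfies $\|W(x)\|\le t\|h^j\|+O(t\tau)$. By \eqref{mean} and Lemma \ref{product},
\begin{equation}\label{W}
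\|\psi W_se\|\le t(\rho+o(1)),\qquad D(\psi W_se)=\psi(h-g)_se'+o(1).
\end{equation}

A second corrector takes care of the part which is not holomorphic in $w$. By \eqref{ab} and \eqref{defB}, the function
\[
\sigma^\perp:=\begin{cases}\mathsf a(b_\ve)h-\sigma&\text{if }q=0,\\ \mathsf a(b_\ve)^{-1}\sigma-h&\text{if }q\ge1\end{cases}
\]
is orthogonal to $A^2$. By \eqref{weyl}, we can choose for each $\ve$ a function $\phi\in C_c^\infty(\C_+)$, independent of $\tau$, with $\|\sigma^\perp-\partial_w\phi\|\le\eta$. Put
\[
Y:=-s\,\psi\,\tilde\phi_s\;d\bar w\wedge e'\in C_c^\infty(\HH;\Lambda),
\]
where the mollification is taken with $k=m$. By \eqref{moll} and the choice of $s$, all first derivatives of $Y$ in $z'$ are $O(\tau^{1/2})$. Since $d\bar w\wedge Y=0$, we find
\begin{equation}\label{Y}
Y=o(t),\qquad\db Y=o(1),\qquad\vartheta Y=\psi(\partial_w\phi)_se'+o(1).
\end{equation}

We mollify $\sigma$ and $h^j$ with $k=j-1$, and define
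\[
\begin{array}{lll}
v:=u+\psi W_se,&\quad F:=\psi\tilde\sigma_se'+\vartheta Y&\quad\text{if }q=0,\\[3pt]
v:=u+\psi W_se+Y,&\quad F:=\psi\tilde\sigma_se'&\quad\text{if }q\ge1.
\end{array}
\]
In both cases we set
\[
\Phi:=\psi\,\sin(2\pi x/t)\,\big(\widetilde{h^j}\big)_s\,e'.
\]
These forms lie in $\overline\CC$ by Lemma \ref{product}, and $v$ has degree $q$.

\sub{6.3. Verification of \eqref{Ta}--\eqref{Td}.} We show that the four inequalities hold when $\tau$ is small. Inequality \eqref{Ta} follows from \eqref{W} and \eqref{Y}.

For \eqref{Tb} we use \eqref{Du}, \eqref{W} and \eqref{Y}. If $q=0$, then $Dv$ is within $\eta+o(1)$ of $\psi h_se'$, while $F$ is within $\eta+o(1)$ of $\psi(\sigma+\sigma^\perp)_se'=a\psi h_se'$. If $q\ge1$, then $Dv$ is within $2\eta+o(1)$ of $\psi(h+\sigma^\perp)_se'=a^{-1}\psi\sigma_se'$, while $F=\psi\sigma_se'+o(1)$. In both cases
\[
\|aDv-F\|\le2\eta/\kappa+o(1).
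\]
Next, $tD(\psi\tilde\sigma_se')=O(\tau^{1/2})$ by Lemma \ref{product} and \eqref{moll}. If $q=0$, then also $\pi_0D\vartheta Y=\vartheta^2Y=0$. So $t\|\pi_qDF\|=o(1)$, and \eqref{Tb} follows from \eqref{eta}.

By \eqref{mean} and \eqref{moll}, $\|\Phi\|\le\rho+o(1)$. The only term of $tD\Phi$ which is not $o(1)$ comes from applying $\frac12\partial_x$ to the sine. Hence $t\|D\Phi\|\le\pi\rho+o(1)$. As $1+\pi<5$, this gives \eqref{Tc}.

Finally, $\partial_w\phi$ is orthogonal to $A^2$. So \eqref{mart}, \eqref{W} and \eqref{Y} give, in both cases,
\[
\langle D(v-u),\Phi\rangle=\sum_{k=j}^m\int_{\C^{n-1}}|\psi|^2\,\ve_k\sin(2\pi x/t)\,\langle h^k,h^j\rangle+o(1).
\]
We evaluate each term by \eqref{mean}. For $k>j$, the inner product is constant and the sine varies by $O(\tau)$ on each period interval of $\ve_k$, so the mean is $O(\tau)$. For $k=j$, we have the mean of $|\sin(2\pi x/t)|\,\|h^j\|^2$, which is $2\rho^2/\pi$. Since $2/\pi>1/2$, this proves \eqref{Td}.

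\begin{proof}[Proof of Proposition \ref{central}]
Fix $\tau$ so small that \eqref{Ta}--\eqref{Td} hold for all $j$ with $\rho_j>0$. We have obtained a test family for the coefficient \eqref{coef}, made of forms in $\overline\CC$. It satisfies \eqref{growth} by Lemma \ref{blowup}. The inequalities of Definition \ref{family} are strict, so they persist when each form is replaced by a form in $\CC$ of the same degree which is close to it in the graph norm.

The function $b$ is the almost everywhere limit of real functions in $C_c^\infty(\HH)$ bounded by $M_0$. The coefficient enters Definition \ref{family} only through $\|aDv_j-F_j\|$. By dominated convergence, one of these functions can serve as $b_N$.
\end{proof}

\section{Appendix}

We state here the three results from the literature which were used above. The first is von Neumann's inequality in the half-plane.

\begin{lemma}[{\cite[Theorem 7.1.7]{H}}]\label{vN}
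Let $L$ be a maximal accretive operator in a Hilbert space. Let $f$ be holomorphic on a sector $\{|\arg\lambda|<\omega\}$ with $\omega>\pi/2$, and suppose that $|f(\lambda)|\le C\min\{|\lambda|^s,|\lambda|^{-s}\}$ there for some $s>0$. Then $\|f(L)\|\le\sup_{\Re\lambda>0}|f(\lambda)|$.
\end{lemma}

Injectivity of $L$ is not needed here. The space is the orthogonal sum of the kernel of $L$, on which $f(L)$ vanishes, and the closure of its range.

The second describes the boundary condition for $\db^*$. We state it in its local form.

\begin{lemma}[{\cite[Lemma 4.2.1]{CS}}]\label{bc}
Let $\phi\in C_c^1(\C^n;\Lambda)$, and let $U$ be an open set which has a $C^2$ defining function $\mathsf r$ in a neighbourhood of $\supp\phi$. If $\sum_k(\partial_{z_k}\mathsf r)\,\iota_k\phi=0$ on $\partial U$, then $\phi|_U\in\Dom(\db^*)$ and $\db^*\phi=\vartheta\phi$.
\end{lemma}

The third is needed only for the positive half of Theorem \ref{class}.

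\begin{lemma}[\cite{AT}]\label{dirichlet}
Let $\Omega\subset\mathbb R^d$ be a bounded strongly Lipschitz domain. Let $A$ be a bounded measurable complex matrix function with $\Re\langle A\xi,\xi\rangle\ge c|\xi|^2$ for some $c>0$ and all $\xi\in\C^d$. Then the square root of $-\operatorname{div}A\nabla$ with Dirichlet boundary conditions has domain $H_0^1(\Omega)$.
\end{lemma}

\end{document}
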